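\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage{upref,amsfonts,amsxtra,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\Gamma}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Quotients and pseudo-orbit tracing]{Quotients and pseudo-orbit
tracing for expansive algebraic actions of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Chung and Li conjectured that algebraic quotients of expansive
algebraic actions are expansive, and Meyerovitch asked whether
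expansive algebraic actions have the pseudo-orbit tracing property.
Both statements hold for $\Z^d$ and fail for a polycyclic group of
Hirsch length three. We prove both for every finitely generated
nilpotent group that is abelian-by-cyclic or has Hirsch length at
most five. This includes the discrete Heisenberg groups of dimensions
three and five.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that a finitely generated group $\g$ acts by automorphisms
$\alpha(\gamma)$ on a compact metrizable abelian group $X$. We call
$(X,\alpha)$ an {\it algebraic action\/}. Its {\it algebraic
quotients\/} are the actions on $X/K$, where $K$ is a closed invariant
subgroup. They correspond by duality to the submodules of the
$\Z[\g]$-module $\widehat X$. The action is {\it expansive\/} if some
neighborhood of $0$ contains no orbit other than $\{0\}$. Fix a metric
$\varrho$ on $X$ and a finite generating set of $\g$. The action has
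the {\it pseudo-orbit tracing property\/} if for each $\epsilon>0$
there is $\delta>0$ with the following property: whenever
$\varrho(\alpha(s)x_\gamma,x_{s\gamma})<\delta$ for all $\gamma\in\g$
and all generators $s$, some $x\in X$ satisfies
$\varrho(\alpha(\gamma)x,x_\gamma)<\epsilon$ for all $\gamma$.

For $\g=\Z^d$ expansiveness can be read off from the complex variety
of $\widehat X$, and it therefore passes to algebraic quotients (see
\cite{S}). Chung and Li conjectured that the same is true for
polycyclic-by-finite groups (\cite[Conjecture 3.6]{CL}). Meyerovitch
proved that expansive principal actions have the pseudo-orbit tracing
property, and asked about general expansive algebraic actions
(\cite[Question 3.11]{M}). Bhattacharya \cite{B} answered both
questions in the negative with an action of a group
$\Z^2\rtimes\Z$ of exponential growth. In the same paper he showed that
for nilpotent $\g$ an algebraic quotient of an expansive action must
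be finite if a finite-index subgroup acts trivially on it. This is a
special case of the conjecture. To our knowledge both questions have
remained open for nilpotent groups, even for the discrete Heisenberg
group, whose actions are surveyed in \cite{LS}.

Our main result is the following.

\begin{theorem}\label{main}
Let $\g$ be a finitely generated nilpotent group. Assume that $\g$ has
an abelian normal subgroup with cyclic quotient, or that its Hirsch
length is at most five. Then for every expansive algebraic $\g$-action
$(X,\alpha)$:
\begin{enumerate}
\item all algebraic quotients of $(X,\alpha)$ are expansive;
\item $(X,\alpha)$ has the pseudo-orbit tracing property.
\end{enumerate}
\end{theorem}

The first class contains groups of every nilpotency class. The theorem
does not settle the two questions for all nilpotent groups, and the
remark at the end of the paper says where the method stops.

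Algebraically, the problem is to show that a free resolution of
$\widehat X$ which becomes exact in degree zero over $C^*(\g)$ becomes
exact in all degrees. In Section 2 we reduce this to a problem with a
fixed central character. There, resolutions of length one can be
treated with the trace, as in Kaplansky's proof of direct finiteness.
In Section 3 we show that for abelian-by-cyclic groups expansiveness
forces a resolution of length one, after a harmless localization. For
the five-dimensional Heisenberg group we have to deal with
resolutions of length two, and this is the main difficulty. In
Section 4 we deform the resolution in four real parameters. The global
theory of one-frequency cocycles of Avila, Jitomirskaya and Sadel
\cite{AJS} gives exactness on a dense connected set of parameters, and
a convexity argument then gives it at the origin.

\section{Expansiveness and central characters}
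Throughout, $\g$ is finitely generated and nilpotent. The ring
$R=\C[\g]$ is Noetherian. Modules over $R$ and its quotients are
finitely generated left modules unless we say otherwise. We call an
$R$-module $M$ {\it expansive\/} if $\ell^1(\g)\otimes_RM=0$. By
\cite[Theorem 3.1]{CL}, an algebraic action is expansive if and only if
$\widehat X$ is finitely generated and $\C\otimes\widehat X$ is
expansive. The next lemma is standard (compare \cite{GSV}).

\begin{lemma}\label{crit}
Let $e=(e_1,\dots,e_a)$ be a column of generators of $M$. The
following are equivalent.
\begin{enumerate}
\item[(a)] $M$ is expansive.
\item[(b)] $e=be$ for some $b\in M_a(R)$ with
$\sum_{i,j}\|b_{ij}\|_1\le 1/2$.
\item[(c)] There is no non-zero $R$-linear map from $M$ to a unitary
representation of $\g$.
\item[(d)] There is no such map to an irreducible unitary
representation.
\end{enumerate}
\end{lemma}

{\it Proof.} Write $M=R^a/R^cd$. Condition (a) says that $d$ has a
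left inverse over $\ell^1(\g)$. Approximating it by a matrix over $R$
gives (b), and clearly (b) $\Rightarrow$ (c) $\Rightarrow$ (d). If
$d^*d$ is not invertible over $C^*(\g)$, then a pure state vanishes on
it, and its representation violates (d). If it is invertible, then for
large $\kappa$ its inverse is $\kappa^{-1}\sum_j(1-d^*d/\kappa)^j$.
The $j$-th term has exponentially small $\ell^2$-norm and is supported
in a ball of radius $O(j)$. As $\g$ has polynomial growth, the series
converges in $\ell^1$, which gives (a). $\Box$

\medskip
Quotients and extensions of expansive modules are expansive.
Expansiveness is unchanged if we restrict to a finite-index subgroup,
or divide $\g$ by a normal subgroup acting trivially. By (c), if a
module induced from a subgroup is expansive, then so is the module
from which it is induced. We say that $\g$, or a quotient ring of $R$,
has {\it property\/} (Q) if submodules of its expansive modules are
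expansive.

Now let $\g$ be torsion-free, with center $Z$, and let $\chi$ be a
unitary character of $Z$. Let $\m\subset R$ be the ideal generated by
the elements $z-\chi(z)$, $z\in Z$, and put $S=R/\m$. Since $\g/Z$ is
torsion-free, $S$ is an iterated skew Laurent extension of $\C$. So it
is a Noetherian domain whose modules have finite free resolutions
(see \cite{MR}). Let $A$ be the $C^*$-completion of $S$. It is a
twisted group $C^*$-algebra of the amenable group $\g/Z$, and hence has
a faithful trace. As in Lemma \ref{crit}, an $S$-module $M$ is
expansive if and only if $A\otimes_SM=0$. We call $M$ {\it acyclic\/}
if $\Tor^S_i(A,M)=0$ for all $i\ge0$. The long exact sequence gives a
fact that we will use repeatedly:
\begin{equation}\label{les}
\text{if $M$ is expansive and $M/N$ is acyclic, then $N$ is
expansive.}
\end{equation}
In particular, $S$ has (Q) if all its expansive modules are acyclic.

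\begin{lemma}\label{local}
If $S$ has {\rm (Q)} for every unitary character $\chi$ of $Z$, then
$\g$ has {\rm (Q)}.
\end{lemma}

{\it Proof.} Let $M$ be expansive and suppose that $N\subset M$ is
not. By Lemma \ref{crit}(d) and Schur's lemma, $N/\m N$ is not
expansive for some $\chi$. The ideal $\m$ is generated by finitely many
central elements, so the Artin--Rees lemma gives $k$ with
$N\cap\m^kM\subset\m N$. Thus $N/\m N$ is a quotient of
$N/(N\cap\m^kM)$. This module has a finite filtration whose factors
embed in the $S$-modules $\m^jM/\m^{j+1}M$. These are quotients of
powers of $M$, and so are expansive. By hypothesis the factors are
expansive too, a contradiction. $\Box$

\begin{lemma}\label{ind}
Let $Z\subset\g'\subset\g$ be a subgroup with property {\rm (Q)}, and
let $S'$ be the image of $\C[\g']$ in $S$. Then every expansive module
of the form $S\otimes_{S'}N$ is acyclic.
\end{lemma}

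{\it Proof.} The module $N$ is expansive for $\g'$. Let $\Sigma$ be
the set of elements of $S'$ that are invertible in the
$C^*$-completion of $S'$. By (Q), every element of an expansive
$S'$-module generates an expansive module. By Lemma \ref{crit}(b) it
is killed by an element of $\Sigma$. Applied to the modules $S'/S's$,
$s\in\Sigma$, this shows that $\Sigma$ is a left Ore set. It also shows
that $\Sigma^{-1}N=0$. The ring $\Sigma^{-1}S'$ is flat as a right
$S'$-module and maps to $A$, and $S$ is free over $S'$. Hence
$$\Tor_i^S(A,S\otimes_{S'}N)=\Tor_i^{S'}(A,N)
=\Tor_i^{\Sigma^{-1}S'}(A,\Sigma^{-1}N)=0.\quad\Box$$

\begin{lemma}\label{pd1}
Let $S_1\subset A$ be $S$ or an Ore localization of $S$. If $M$ is
expansive and $S_1\otimes_SM$ has projective dimension at most one
over $S_1$, then $M$ is acyclic.
\end{lemma}

{\it Proof.} Take an exact sequence $0\to P\to S_1^a\to
S_1\otimes_SM\to0$. Then $P$ is projective and has a finite free
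resolution, so it is stably free. Increasing $a$, we may assume that
$P=S_1^c$. As $S_1$ is an Ore domain, $c\le a$. The induced map
$A^c\to A^a$ is onto because $M$ is expansive. Its kernel is the range
of a projection of trace $c-a\le0$, and is therefore zero. $\Box$

\section{Abelian-by-cyclic groups}
In this section and the next, $\g$ is torsion-free and $\chi$ is
injective. If $B\supset Z$ is an abelian normal subgroup, we write $O$
for the image of $\C[B]$ in $S$, and $F$ for its field of fractions.
The ring $O$ is a Laurent polynomial ring. It is the coordinate ring of
$$Y=\{p\in\Hom(B,\C^\times):p|_Z=\chi\}.$$
The unitary points of $Y$ form a compact torus $Y_1$.

Suppose now that $\g$ is not abelian and $\g/B$ is infinite cyclic,
generated by the image of $t$. Then $S=O[t^{\pm1};\sigma]$, where
$\sigma(f)=tft^{-1}$. We define $\sigma$ on $Y$ by
$f(\sigma p)=\sigma(f)(p)$.

\begin{lemma}\label{orbit}
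For $p\in Y_1$ the forward and backward orbits of $p$ are dense in
$Y_1$. If $0\ne f\in O$, then $f(\sigma^np)=0$ for only finitely many
$n$.
\end{lemma}

{\it Proof.} Let $b_0\in B\setminus Z$ and put
$b_{j+1}=tb_jt^{-1}b_j^{-1}$. The last non-trivial term $b_k$ is
central and $k\ge1$. Hence $p(b_k)=\chi(b_k)$ is not a root of unity.
We have
\begin{equation}\label{poly}
(\sigma^np)(b_0)=\prod_{j=0}^kp(b_j)^{\binom nj},
\end{equation}
so density follows from Weyl's equidistribution theorem. The orbit lies
in a finitely generated subgroup of $\Hom(B,\C^\times)$. By Laurent's
theorem \cite{L}, the points of such a subgroup on a subvariety lie in
finitely many cosets of subtori contained in that subvariety. For the
subvariety $\{f=0\}$ of $Y$, some $b_0\in B\setminus Z$ is constant on
each such coset. Modulo torsion, (\ref{poly}) is a non-constant
polynomial in $n$ with values in a free abelian group. So it takes each
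value finitely often. $\Box$

\medskip
The next lemma adapts an argument of Sacker and Sell \cite{SS} to
recurrences whose leading coefficients may vanish.

\begin{lemma}\label{free}
Let $M$ be an expansive $S$-module. For each $p\in Y_1$ the
localization $M_p$ is a free $O_p$-module.
\end{lemma}

{\it Proof.} Let $e_1,\dots,e_a$ generate $M$. For $I\subset\Z$ let
$M_I$ be the $O$-span of the $t^ne_i$ with $n\in I$. Since $M$ is
expansive, $\Hom_S(M,S)=0$, so $M$ is a torsion $S$-module. Hence all
the $e_i$ are killed by an element $f_0+f_1t+\dots+f_Lt^L$ with
$f_j\in O$, $f_0f_L\ne0$ and $L\ge1$. It follows that
$m=\dim_FF\otimes_OM$ is finite. By Lemma \ref{orbit}, $M_p$ is
finitely generated over $O_p$ for every $p\in Y_1$. Put
$V_p=\Hom_O(M,\C_p)$, where $O$ acts on $\C_p=\C$ by evaluation at $p$.
By Nakayama's lemma it suffices to prove that $\dim V_p\le m$.

For $\phi\in V_p$ put $|\phi|(n)=\max_i|\phi(t^ne_i)|$. Multiplying
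the relation in Lemma \ref{crit}(b) by $t^n$, we find $N\ge1$ such that
\begin{equation}\label{conv}
|\phi|(n)\le\tfrac12\max_{|j|\le N}|\phi|(n+j)
\end{equation}
for all $p\in Y_1$, $\phi\in V_p$ and $n\in\Z$. Let $V_p^{\pm}$ be the
space of those $\phi$ for which $|\phi|(n)$ is bounded as
$n\to\pm\infty$. By (\ref{conv}), $V_p^+\cap V_p^-=0$.

Choose $x\in Y_1$ such that $f_0f_L$ has no zero on the orbit of $x$
and $M_{[0,L-1]}$ is locally free at $x$. Almost every point will do.
Then $\dim V_x=m$, and the inclusions of $M_{(-\infty,0]}$ and
$M_{[0,\infty)}$ in $M$ become isomorphisms after localizing at $x$.
We claim that for every $p\in Y_1$,
\begin{equation}\label{codim}
\dim V_p/V_p^+\le\dim V_x^-.
\end{equation}

Let $W$ be a complement of $V_p^+$ in $V_p$. The seminorms
$\max_{-N\le j\le n}|\phi|(j)$ increase to infinity with $n$,
uniformly on the unit sphere of $W$. So for large $n$ and all non-zero
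$\phi\in W$, this maximum is not attained in $[-N,0)$. By (\ref{conv})
it is not attained in $[0,n-N]$ either. Thus it is attained in
$(n-N,n]$.

Choose $n_k\to\infty$ with $\sigma^{n_k}p\to x$. For each large $k$
take a basis of $W$ that is orthonormal for the form
$\sum_i\sum_{0\le j<N}|\phi(t^{n_k-j}e_i)|^2$. For $\phi$ in this
basis, $\phi\circ t^{n_k}$ lies in $V_{\sigma^{n_k}p}$, and it is
bounded by $1$ on the elements $t^{-j}e_i$ with $0\le j\le n_k$. Along
a subsequence these values converge, and every $O$-linear relation
among the $t^{-j}e_i$ passes to the limit. We obtain $\dim W$ linearly
independent $O$-linear maps $M_{(-\infty,0]}\to\C_x$, each bounded on
the $t^{-j}e_i$. They extend to elements of $V_x^-$. This proves
(\ref{codim}).

In the same way $\dim V_p/V_p^-\le\dim V_x^+$. Therefore
$\dim V_p\le\dim V_x^-+\dim V_x^+\le m$. $\Box$

\begin{prop}\label{cyc}
If $\g$ is abelian-by-cyclic, then every expansive $S$-module is
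acyclic.
\end{prop}

{\it Proof.} If $\g$ is abelian then $S=\C$ and there is nothing to
prove. Otherwise we are in the situation above. Let $O_1$ and $S_1$ be
obtained from $O$ and $S$ by inverting the elements of $O$ with no
zero on $Y_1$. Then $S_1=O_1[t^{\pm1};\sigma]\subset A$. An ideal of
$O$ with no common zero on $Y_1$ contains an element
$\sum|g_i|^2$ with no zero there. So the maximal ideals of $O_1$ are
the points of $Y_1$. By Lemma \ref{free}, $M_1=S_1\otimes_SM$ is flat
over $O_1$. The standard exact sequence
\begin{equation}\label{std}
0\to S_1\otimes_{O_1}M_1\to S_1\otimes_{O_1}M_1\to M_1\to0,
\end{equation}
whose first map is $s\otimes u\mapsto s\otimes u-st^{-1}\otimes tu$,
shows that $M_1$ has flat dimension at most one over $S_1$. As $S_1$ is
Noetherian, Lemma \ref{pd1} applies. $\Box$

\section{Groups of Hirsch length five}
Suppose that $\g$ has Hirsch length at most five and is not
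abelian-by-cyclic. Then its rational Lie algebra has no abelian ideal
of codimension one. By the classification in \cite{dG}, it has a basis
$u_1,\dots,u_5$ whose non-zero brackets are given by one of the
following lists:
\begin{enumerate}
\item[(i)] $[u_1,u_2]=u_3$, \ $[u_1,u_3]=[u_2,u_4]=u_5$;
\item[(ii)] $[u_1,u_2]=u_3$, \ $[u_1,u_3]=u_4$, \
$[u_1,u_4]=[u_2,u_3]=u_5$;
\item[(iii)] $[u_1,u_2]=u_3$, \ $[u_1,u_3]=u_4$, \ $[u_2,u_3]=u_5$;
\item[(iv)] $[u_1,u_3]=[u_2,u_4]=u_5$.
\end{enumerate}
In cases (i)--(iii) let $B$ be the intersection of $\g$ with the
exponential of the span of $u_3,u_4,u_5$. In the Heisenberg case (iv)
the commutator is a symplectic form on $\g/Z\cong\Z^4$, and $B$ may be
the preimage of any primitive Lagrangian subgroup. In all cases
$\g/B\cong\Z^2$ and $\dim Y\le2$.

The brackets show that for each $t\in\g\setminus B$ there is $b\in B$
with $1\ne[t,b]\in Z$. Since $\chi$ is injective, $\g/B$ acts freely
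on $Y$. By Zalesskii's theorem \cite{Za}, a prime ideal of $R$ modulo
which $\g$ is faithfully represented is generated by its intersection
with $\C[Z]$. Hence $S$ is a simple ring. It follows that no proper
non-zero ideal of $O$ has a finite $\g$-orbit.

\begin{lemma}\label{grade}
Every $S$-module $M$ has a submodule $M_0$ such that $M/M_0$ has
projective dimension at most one, and $F\otimes_OM_0$ is
finite-dimensional over $F$ for every choice of $B$.
\end{lemma}

{\it Proof.} We first show that $S$ has global dimension at most two.
For a right module $N$ and a left module $N'$ there is a spectral
sequence
$$H_i(\Z^2,\Tor_j^O(N,N'))\Longrightarrow\Tor^S_{i+j}(N,N'),$$
in which $\Z^2=\g/B$ acts semilinearly and $i,j\le2$. The module
$\Tor_2^O(N,N')$ vanishes at primes of height at most one. So it is
the direct sum of its localizations at the points of $Y$. These are
permuted freely, so its homology vanishes for $i>0$. The group
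$H_2(\Z^2,\Tor_1^O(N,N'))$ consists of the invariant elements of a
torsion $O$-module. The annihilator of such an element is a non-zero
invariant ideal, so the element is zero. Thus $\Tor_3^S=0$.

Being an iterated skew Laurent extension of $\C$, the ring $S$ is
Auslander regular \cite{E}. For such a ring of global dimension at most
two, $M$ has a largest submodule $M_0$ with
$\Hom_S(M_0,S)=\Ext^1_S(M_0,S)=0$, and $\Ext^2_S(M/M_0,S)=0$ (see
\cite{Bj}). So $M/M_0$ has projective dimension at most one.

Put $S_F=F\otimes_OS$ and $V=F\otimes_OM_0$. Then
$\Hom_{S_F}(V,S_F)=\Ext^1_{S_F}(V,S_F)=0$. In particular a non-zero
$f\in S_F$ kills a finite set of generators of $V$. Choose a basis
$t_1,t_2$ of $\g/B$ in which the elements of the support of $f$ have
distinct $t_2$-coordinates. Then $V$ is finitely generated over the
principal ideal domain $S''=F[t_1^{\pm1};\sigma_1]$. The analogue of
(\ref{std}) for $S''\subset S_F$ gives
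$\Ext^1_{S_F}(V,S_F)\cong\Hom_{S''}(V,S'')$. Hence $V$ is a torsion
$S''$-module, and so is finite-dimensional. $\Box$

\medskip
If $M$ is expansive, then $M/M_0$ is acyclic by Lemma \ref{pd1}, and
$M_0$ is expansive by (\ref{les}). It remains to show that $M_0$ is
acyclic.

\begin{prop}\label{three}
Assume that nilpotent groups of Hirsch length at most four have
{\rm (Q)}. In cases {\rm (i)--(iii)} every expansive $S$-module is
acyclic.
\end{prop}

{\it Proof.} Let $t_1,t_2\in\g$ lift a basis of $\g/B$, and write
$t_1t_2=wt_2t_1$ with $w\in B$. The $u_3$-coordinate is a
$\g$-invariant homomorphism $B/Z\to\Q$ that does not vanish at $w$.
Taking its maximum over the support of an element of $O$ defines a
$\g$-invariant homomorphism $\deg:F^\times\to\Q$. Let $n$ be the
dimension of $F\otimes_OM_0$. The $t_i$ act semilinearly on the top
exterior power of this space, and multiply a fixed generator by some
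$a_i\in F^\times$. If $\sigma_i$ denotes conjugation by $t_i$, then
$$\sigma_1(a_2)\,a_1=w^n\,\sigma_2(a_1)\,a_2.$$
Applying $\deg$ gives $n=0$. So $M_0$ is a torsion $O$-module.

We now use an argument of Roseblade \cite{Ro}. If $M_0\ne0$, let
$\p\subset O$ be maximal among the annihilators of its non-zero
elements, and let $N$ be the set of elements killed by $\p$. Then $\p$
is a non-zero prime, and $N$ is torsion-free over $O/\p$. The
stabilizer $\g'$ of $\p$ has infinite index, so its Hirsch length is at
most four. The translates of $N$ belong to distinct primes of the same
height, so their sum is direct and $SN\cong S\otimes_{S'}N$. Repeating
this in $M_0/SN$, we obtain a finite filtration of $M_0$ whose factors
are induced from such subgroups. The top factor is expansive, and hence
acyclic by Lemma \ref{ind}. By (\ref{les}) we can continue down the
filtration. $\Box$

\medskip
For the rest of the section we are in case (iv). The next lemma uses
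the method of Bieri and Strebel \cite{BS}, which Brookes and Groves
\cite{BG} carried over to crossed products.

\begin{lemma}\label{lagr}
The subgroup $B$ can be chosen so that $M_0$ is finitely generated over
$O$.
\end{lemma}

{\it Proof.} Let $J\subset S$ be the left ideal that kills a finite
generating set of $M_0$. We regard supports of elements of $S$ as
subsets of $\Z^4$. Every subgroup $\Lambda\subset\Z^4$ of rank three
contains a Lagrangian subgroup. So Lemma \ref{grade} shows that $J$ has
a non-zero element supported in $\Lambda$.

Let $\Delta$ be the set of linear forms $\xi$ on $\R^4$ such that, for
every non-zero $f\in J$, the maximum of $\xi$ on the support of $f$ is
attained at least twice. One element of $J$ shows that $\Delta$ lies in
finitely many hyperplanes $\gamma^\perp$, with $0\ne\gamma\in\Z^4$. For
each of them take an element of $J$ supported in a subgroup $\Lambda$
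with $\gamma\notin\Q\Lambda$. This shows that $\Delta$ lies in finitely
many planes $\{\gamma,\gamma'\}^\perp$. A generic rational Lagrangian
plane is transversal to the span of each pair $\gamma,\gamma'$. Choose
$B$ accordingly. Then no non-zero form vanishing on $B$ lies in
$\Delta$.

So for each such form $\xi$, the ideal $J$ contains an element $1-f$
with $\xi<0$ on the support of $f$. Fix a Euclidean norm on
$(\g/B)\otimes\R$. By compactness, finitely many of these elements
suffice for all $\xi$ of norm one, with a uniform bound
$\xi\le-c<0$. Let $e$ be one of the generators and let $\gamma\in\g$
have large norm. Take for $\xi$ the inner product with the direction of
$\gamma$. The relation $\gamma e=\gamma fe$ then expresses $\gamma e$
through elements $\gamma'e$ with $\gamma'$ of smaller norm. Hence
finitely many translates of the generators span $M_0$ over $O$. $\Box$

\medskip
Let $x_1,x_2$ be a basis of $B/Z$. Choose commuting $y_1,y_2\in\g$ such
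that, in $S$,
$$y_ix_i=qx_iy_i,\qquad y_ix_j=x_jy_i\quad(i\ne j),$$
where $|q|=1$ and $q$ is not a root of unity. Together with $B$ they
generate a subgroup of finite index. Restriction to it does not change
the groups $\Tor_i(A,M_0)$, so we may assume that it is $\g$. The
Fitting ideals of the $O$-module $M_0$ are invariant, so $M_0$ is
projective over $O$. By Swan's theorem \cite{Sw} it is free. Let $e$ be
a column of $n$ basis elements, and for $v\in\Z^2$ write
$y^ve=\Phi_ve$. Then $\Phi_v\in GL_n(O)$ and
$$\Phi_{v+v'}(x)=\Phi_{v'}(q^vx)\,\Phi_v(x),\qquad
q^vx=(q^{v_1}x_1,q^{v_2}x_2).$$

The maps $T^v(s\otimes u)=sy^{-v}\otimes y^vu$ define an action of
$\Z^2$ on $S\otimes_OM_0=S^n$. The matrix of $T^v$ is $y^{-v}\Phi_v$.
The Koszul complex of $1-T^{(1,0)}$ and $1-T^{(0,1)}$ is a free
resolution
$$0\to S^n\xrightarrow{\ d_2\ }S^{2n}\xrightarrow{\ d_1\ }S^n
\to M_0\to0.$$
For $\zeta\in\C^4$ let $\tau_\zeta$ be the automorphism of $S$ that
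multiplies $x_1,x_2,y_1,y_2$ by $\exp\zeta_1,\dots,\exp\zeta_4$. When
$\zeta$ is purely imaginary it extends to an automorphism of $A$. For
$r,\lambda\in\R^2$ let $\mathcal K(r,\lambda)$ be the complex
$$0\to A^n\to A^{2n}\to A^n\to0$$
with differentials $\tau_{(r,\lambda)}(d_i)$. Our aim is to show that
$\mathcal K(0,0)$ is exact.

We will use the following result. Recall that a cocycle is
{\it $j$-dominated\/} if it has a continuous invariant splitting into
bundles of ranks $j$ and $n-j$ such that, for some iterate, every unit
vector of the first is expanded more than every unit vector of the
second over the same point.

\begin{theorem}[{\cite{AJS}}]\label{ajs}
Let $\Psi:\C^\times\to GL_n(\C)$ be holomorphic. Let $L_j(t)$ be the
sum of the $j$ largest Lyapunov exponents of $\Psi$ over the rotation
$s\mapsto qs$ of the circle $\log|s|=t$. The one-sided derivatives of
the convex function $L_j$ lie in $\frac1{n!}\Z$. If $0<j<n$, the
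exponents number $j$ and $j+1$ are distinct at $t=0$, and $L_j$ is
affine near $0$, then the cocycle on the unit circle is $j$-dominated.
\end{theorem}

For $v\ne0$ and $x\in(\C^\times)^2$, consider the cocycle
$\Psi(s)=\Phi_v(s^{v_1}x_1,s^{v_2}x_2)$ on the unit circle. The sum of
its $j$ largest exponents is upper semicontinuous in $x$. By the
cocycle identity it is invariant under all the translations
$x\mapsto q^{v'}x$. These act minimally on each torus
$\T_r=\{\log|x_i|=r_i\}$, so the sum is a constant $L_j^v(r)$ on
$\T_r$. We have
$$L_j^v(r)=\lim_{k\to\infty}\frac1k\int_{\T_r}
\log\|\textstyle\bigwedge^j\Phi_{kv}\|.$$
The integrands are plurisubharmonic, so $L_j^v$ is convex on $\R^2$.
The function $L_j(t)$ of Theorem \ref{ajs} is $L_j^v(r+tv)$. We put
$L_0^v=0$.

By Oseledets' theorem for commuting maps (see \cite{Hu}), there are
vectors $\mu_1(r),\dots,\mu_n(r)\in\R^2$ such that $L_j^v(r)$ is the
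sum of the $j$ largest of the numbers $\mu_i(r)\cdot v$. This unordered
tuple is determined by its projections in rational directions, and they
are continuous in $r$. So the tuple is continuous in $r$.

\begin{lemma}\label{hyp}
Suppose that $(\mu_i(r)-\lambda)\cdot v\ne0$ for all $i$, and that
exactly $j$ of these numbers are positive. If $t\mapsto L_j^v(r+tv)$
is differentiable at $0$, then $\mathcal K(r,\lambda)$ is exact.
\end{lemma}

{\it Proof.} The function is convex and its slopes lie in a discrete
set, so it is affine near $0$. By Theorem \ref{ajs}, if $0<j<n$ then
$\Phi_v$ is $j$-dominated on each of the above circles in $\T_r$. Over
a uniquely ergodic base, the extreme Lyapunov exponents of a continuous
invariant bundle bound its growth uniformly \cite{Fu}. Hence, for any
$j$, the cocycle $\exp(-\lambda\cdot v)\Phi_v$ is uniformly hyperbolic
on each circle. By openness and compactness it is uniformly hyperbolic
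on $\T_r$.

The projection onto its stable bundle is an idempotent in $M_n(A)$ that
commutes with $T=\tau_{(r,\lambda)}(y^{-v}\Phi_v)$. On its range $T$
has spectral radius less than one, and on the complement $T^{-1}$ does.
So $1-T$ is invertible. But $1-T$ lies in the ideal generated by the
two commuting operators that define $\mathcal K(r,\lambda)$, in the
commutative ring generated by the twisted $T^{v'}$. It therefore acts
null-homotopically on $\mathcal K(r,\lambda)$, and the complex is
exact. $\Box$

\begin{lemma}\label{thin}
\begin{enumerate}
\item[(a)] There is a dense set $G\subset\R^2$ such that for $r\in G$
the complex $\mathcal K(r,\lambda)$ is exact for all but finitely many
$\lambda$.
\item[(b)] There is a countable set $E\subset\R^2$ such that for
$r\notin E$ it is exact for a dense set of $\lambda$.
\end{enumerate}
\end{lemma}

{\it Proof.} Let $G$ be the set where all the $L_j^v$ are
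differentiable. It has full measure. Lemma \ref{hyp} with $v=(1,0)$ and
$v=(0,1)$ gives (a).

A convex function on $\R^2$ has a subdifferential with non-empty
interior at only countably many points, since these interiors are
disjoint. Let $E$ be the set of all such points for all the functions
$L_j^v+L_{j'}^{v'}$, and fix $r\notin E$. Subdifferentials add. So
there is a unit vector $\nu$ such that the subdifferential of every
$L_j^v$ at $r$ is a segment parallel to $\nu$, of some length
$w_j(v)\ge0$. The jump of the derivative of $t\mapsto L_j^v(r+tv)$ at
$0$ is
\begin{equation}\label{jump}
|\nu\cdot v|\,w_j(v)\in\tfrac1{n!}\Z.
\end{equation}
If $\nu^\perp$ contains a non-zero lattice vector $v$, the jump
vanishes for all $j$. Lemma \ref{hyp} then applies to every $\lambda$
outside finitely many lines.

Suppose that $\nu^\perp$ is irrational. If its slope is a quadratic
irrational, let $\ell$ be the line with the conjugate slope. Otherwise
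let $\ell$ be any line through $0$. Fix $0\ne u\in\ell$, and let
$\lambda$ satisfy $(\mu_i(r)-\lambda)\cdot u\ne0$ for all $i$. This
again excludes finitely many lines. Let $C$ be the open convex cone of
those $v$ for which every $(\mu_i(r)-\lambda)\cdot v$ has the same sign
as it has for $u$. Let $j$ be the number of positive signs.

For lattice vectors $v,v'\in C$, the same $j$ vectors $\mu_i$ give the
largest products with $v$, $v'$ and $v+v'$. By continuity this remains
true near $r$. Hence $L_j^{v+v'}=L_j^v+L_j^{v'}$ near $r$, and $w_j$
is additive on $C\cap\Z^2$. So $w_j$ agrees there with a linear form
$w$, and $w\ge0$ on $C$.

By (\ref{jump}) the quadratic form $(\nu\cdot v)\,w(v)$ is rational on
$C\cap\Z^2$, so it has rational coefficients. Suppose that $w\ne0$.
Then this is a non-zero rational form vanishing on the irrational line
$\nu^\perp$. So that line has quadratic slope, and $\ker w=\ell$. Thus
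$w$ vanishes at $u$ and is non-negative near $u$, which is impossible.
Therefore $w=0$, and Lemma \ref{hyp} applies to any lattice vector
in $C$. $\Box$

\begin{prop}\label{heis}
In case {\rm (iv)} every expansive $S$-module is acyclic.
\end{prop}

{\it Proof.} Since $M_0$ is expansive, $d_1$ has a right inverse over
$A$. Approximating it, we find an $S$-linear map $h:S^n\to S^{2n}$
such that $d_1h$ is invertible over $A$. Choose open discs $D$ and $U$
about $0$ in $\R^2$ such that $\tau_\rho(d_1h)$ is invertible for all
$\rho\in D\times U$. For these $\rho$ the module $A^{2n}$ is the direct
sum of the kernel of $\tau_\rho(d_1)$ and the image of $\tau_\rho(h)$.
Put
$$P=(d_2,h):S^n\oplus S^n\to S^{2n}.$$
Then $\mathcal K(\rho)$ is exact if and only if $\tau_\rho(P)$ is
invertible over $A$. Let $\Omega\subset D\times U$ be the open set
where this holds.

We claim that one component of $\Omega$ is dense in $D\times U$. For
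$r\in G\cap D$ the fiber $\Omega_r$ is the complement of a finite set
in $U$, and so is connected. For $r_0\in D\setminus E$, Lemma
\ref{thin}(b) gives a product of discs $D_0\times U_0\subset\Omega$
with $r_0\in D_0$. All the fibers over $G\cap D_0$ meet this product,
so they lie in one component of $\Omega$. As $G$ is dense, this
component depends only on $r_0$, and it is a locally constant function
of $r_0$. Since $E$ is countable, $D\setminus E$ is connected. So we
always get the same component $\Omega_0$, and it is dense.

The conclusion is an instance of Bochner's tube theorem. The function
$\zeta\mapsto\tau_\zeta(P)^{-1}$ is holomorphic on $\Omega_0+i\R^4$.
Its coefficient $c_k(\zeta)\in M_{2n}(\C)$ at the monomial indexed by
$k\in\Z^4$ satisfies
$c_k(\zeta+i\varphi)=\exp(ik\cdot\varphi)\,c_k(\zeta)$ for
$\varphi\in\R^4$. As $\Omega_0$ is connected,
$c_k(\zeta)=c_k\exp(k\cdot\zeta)$ with $c_k$ constant. These
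coefficients are bounded by the norm of $\tau_\zeta(P)^{-1}$. Since
$\Omega_0$ is open, it follows that
$$\sum_k\|c_k\|\exp(k\cdot\rho)<\infty\qquad(\rho\in\Omega_0).$$
By convexity of the exponential, the series converges on the convex
hull of $\Omega_0$, which contains $0$. So the $c_k$ are the
coefficients of a summable inverse of $P$. Hence $\mathcal K(0,0)$ is
exact and $M_0$ is acyclic. $\Box$

\medskip
{\it Proof of Theorem \ref{main} :} The groups in the theorem form a
class that is closed under subgroups and quotients. We show by
induction on the Hirsch length that they have (Q). Passing to a
finite-index subgroup, we may assume that $\g$ is torsion-free. By
Lemma \ref{local} it is enough to show that $S$ has (Q) for each
$\chi$. If $\chi$ is not injective, then $S$ is a quotient of the group
ring of $\g/\ker\chi$, which has smaller Hirsch length. If $\chi$ is
injective, we apply Proposition \ref{cyc}, \ref{three} or \ref{heis},
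followed by (\ref{les}). Thus $\g$ has (Q). The dual of $X/K$ is a
submodule of $\widehat X$, so (1) follows.

For (2) we use \cite[Theorem 3.1]{CL} again. It embeds $X$ in an
expansive shift
$$X_f=\{x\in(\T^k)^\g:xf^*=0\},$$
where $f\in M_k(\Z[\g])$ is invertible over $\ell^1(\g)$. As in
\cite{M}, pseudo-orbits can be traced in $X_f$. Indeed, let
$(x_\gamma)$ be a $\delta$-pseudo-orbit in $X$, and define
$\xi\in(\T^k)^\g$ by $\xi(\gamma)=x_{\gamma^{-1}}(1)$. When $\delta$ is
small, the shifts of $\xi$ are uniformly close to the points
$x_\gamma$. Moreover $\xi f^*$ is the reduction modulo $1$ of a
uniformly small $\eta\in\ell^\infty(\g,\R^k)$. Subtracting the
reduction of $\eta(f^*)^{-1}$ from $\xi$ gives a point $x\in X_f$ that
$\epsilon$-traces $(x_\gamma)$. The whole orbit of $x$ then lies within
$\epsilon$ of $X$. By (1) the action on $X_f/X$ is expansive, so for
small $\epsilon$ we have $x\in X$. $\Box$

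\section{Examples}
Theorem \ref{main} applies to $\Z^n\rtimes_J\Z$ for every unipotent
$J\in GL(n,\Z)$, and to the Heisenberg groups $H_3$ and $H_5$. Let $\g$
be any group covered by the theorem. Call an element of $\Z[\g]$
{\it lopsided\/} if one coefficient is larger in absolute value than
the sum of the absolute values of the others. By
\cite[Theorem 3.1]{CL} and \cite[Proposition 5.4]{LS}, the action dual
to $\Z[\g]/I$ is expansive exactly when the left ideal $I$ contains a
lopsided element. All these actions therefore have the pseudo-orbit
tracing property, however many generators $I$ needs.

\medskip
{\it Example :} Let $f\in\Z[\g]$ be invertible in $\ell^1(\g)$, and let
$g\in\Z[\g]$ be arbitrary. The submodule of $\Z[\g]/\Z[\g]f$ generated
by $g$ is $\Z[\g]/I$, where $I=\{h:hg\in\Z[\g]f\}$. By Theorem
\ref{main} its dual action is expansive. So there are
$f',g'\in\Z[\g]$ with $f'$ lopsided and
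$$f'g=g'f.$$
Thus the summable function $gf^{-1}$ is also a left fraction
$(f')^{-1}g'$ with an invertible denominator. In particular, the
elements of $\Z[\g]$ that are invertible in $\ell^1(\g)$ form an Ore
set. For the group $\Z^2\rtimes\Z$ of \cite{B} this is false, since the
Ore condition would make every submodule of an expansive module
expansive.

\medskip
{\it Remark .} Section 2 is valid for all finitely generated nilpotent
groups. It reduces both questions to the vanishing of
$\Tor_1^S(A,M)$ for expansive $S$-modules $M$. Our proof of this
vanishing for $H_5$ uses two special features. The module $M_0$ has
finite rank over a commutative subalgebra, and every lattice direction
gives a cocycle with one frequency. The first feature is lost for
$H_7$, and the second for $H_3\times H_3$. We do not know whether
Theorem \ref{main} holds for these two groups.

\end{document}
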